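\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Necessary and sufficient conditions for the convergence of the random rewards schema}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random rewards schema is a normalised sum of a growing number of independent random walks in random scenery. We determine exactly when it converges, for an arbitrary random walk on a countable group and an arbitrary i.i.d.\ scenery. Convergence holds if and only if the truncated Green function of the walk is regularly varying and an explicit sum of i.i.d.\ variables built from the scenery converges in law. We identify all the limits and show that the convergence is automatically functional. When the Green function is slowly varying, which covers all transient walks and all genuinely planar walks, the results also hold for a single walk. Examples show that a stable limit can occur although the walk, or the scenery, belongs to no domain of attraction.
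\end{abstract}

\section{Introduction}
\subsection{Motivations}
Cohen and Samorodnitsky \cite{CS} introduced the random rewards schema as a simple model whose scaling limit is a stable self-similar process with stationary increments. Many users move independently on a network, each one collects the random rewards attached to the visited nodes, and the gains are added up. Dombry and Guillotin-Plantard \cite{DG} proved a functional limit theorem for this model under three hypotheses: the network is $\Z$; the steps are in the normal domain of attraction of a strictly stable law of index $\alpha\in(1,2]$; and the rewards are in the normal domain of attraction of a strictly stable law of index $\beta\in(0,2]$. Dependent walks, a common scenery and other reward rules were treated in \cite{CD,DG2,JM,Tr}, always starting from a scaling limit for the walk. Owada and Samorodnitsky \cite{OS} met a larger family of limits, the Mittag-Leffler fractional stable motions, in a different model. They showed that this family contains the symmetric limits of \cite{DG}.

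For a single user, the recurrent one-dimensional case is due to Kesten and Spitzer \cite{KS}, and for transient walks we refer to \cite{KS,Bor}. The borderline cases are the planar walk with finite variance and the Cauchy walk on $\Z$. There, functional theorems for square integrable sceneries are due to Bolthausen \cite{Bo} and to Deligiannidis and Utev \cite{DU}. For $\beta<2$, Castell, Guillotin-Plantard and P\`ene \cite{CGP} obtained the convergence of the finite-dimensional distributions and showed that $J_1$-tightness fails. Bowditch \cite{Bow} discusses the $M_1$ topology for a biased walk in a positive scenery.

These works give sufficient conditions, and to our knowledge no converse was known. We give conditions that are both necessary and sufficient, with no moment, tail or symmetry assumption and no assumption on the dimension. The proof does not use any scaling limit of the walk. The schema turns out to see the walk only through the time of its first return to the starting point.

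The results are stated in the next subsection. Section 2 deals with finite-dimensional distributions and tightness. Section 3 proves that the conditions are necessary. Section 4 studies the stable limits and constructs the examples.

\subsection{Model and results}
Let $S=(S_k)_{k\geq0}$ be a Markov chain on a countable set, with any initial distribution, such that
\[
u_k=\P_x(S_k=x)\quad\text{does not depend on }x. \tag{H}
\]
Every random walk on a countable group satisfies (H), and so does the simple random walk on a vertex-transitive graph. We call $S$ the \emph{walk}. By the renewal equation, the law of the first return time $T=\inf\{k\geq1:S_k=S_0\}$ does not depend on the starting point. The \emph{truncated Green function} is
\[
g_n=\sum_{k=0}^{n-1}u_k .
\]
The \emph{scenery} $(\xi_x)$ is a family of independent copies of a real random variable $\xi$, independent of $S$. The local time and the \emph{random walk in random scenery} are
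\[
N_t(x)=\int_0^t\one_{\{S_{[s]}=x\}}\,\dd s,\qquad Z_t=\sum_xN_t(x)\xi_x,\qquad t\geq0 .
\]
Let $Z^{(i)}$, $i\geq1$, be independent copies of $Z$. Given integers $c_n\geq1$ and constants $b_n>0$, $\mu_n\in\mathbb R$, the \emph{random rewards schema} is
\begin{equation}\label{schema}
G_n(t)=\frac1{b_n}\sum_{i=1}^{c_n}\big(Z^{(i)}_{nt}-\mu_n\,nt\big),\qquad t\geq0 .
\end{equation}
We assume throughout that
\[
c_n\to\infty\quad\text{or}\quad(g_n)\text{ is slowly varying.} \tag{A}
\]
The first alternative is the setting of \cite{CS,DG}. The second one allows $c_n\equiv1$.

If $S$ is recurrent, let $\kappa=1$. If $S$ is transient, let $\kappa=N_\infty(S_0)/g_\infty$, which is a geometric variable normalised to have mean one. Let $(\kappa_j,\xi_j)_{j\geq1}$ be independent copies of $(\kappa,\xi)$, with $\kappa$ and $\xi$ independent, and put
\begin{equation}\label{Wn}
k_n=\frac{c_nn}{g_n},\qquad a_n=\frac{b_n}{g_n},\qquad W_n=\frac1{a_n}\sum_{1\leq j\leq k_n}\kappa_j(\xi_j-\mu_n).
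\end{equation}
By (A), $k_n\to\infty$.

We need two more objects to describe the limit. Write $\rho!=\int_0^\infty s^\rho e^{-s}\dd s$. For $\rho\in[0,1]$, let $\nu_\rho$ be the measure on $[0,\infty)$ with
\[
\nu_\rho([0,s])=\frac{s^{1-\rho}}{\rho!\,(1-\rho)!},\qquad s>0 .
\]
Let $\sigma$ be the subordinator with $\E e^{-s\sigma(y)}=\exp(-ys^\rho/\rho!)$ for $s>0$. When $\rho=0$, it jumps from $0$ to $\infty$ at a standard exponential time. For $t>0$ set $\Lambda(t)=\inf\{y:\sigma(y)>t\}$ if $S$ is recurrent, and $\Lambda(t)=1$ if $S$ is transient (in which case $\rho$ will be $0$). For $t\leq0$ set $\Lambda(t)=0$.

\begin{theo}\label{th1}
The following are equivalent.
\begin{itemize}
\item[(i)] The finite-dimensional distributions of $G_n$ converge to those of a process $\Gamma$ which is not deterministic.
\item[(ii)] The sequence $(g_n)$ is regularly varying with some index $\rho\in[0,1]$, and $W_n$ converges in law to a non-constant random variable $W$.
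\end{itemize}
In this case $W$ is infinitely divisible, say $\E e^{\ii\theta W}=e^{-\psi(\theta)}$, the process $\Gamma$ has stationary increments, and
\begin{equation}\label{limit}
\E\exp\Big(\ii\sum_{j=1}^p\theta_j\Gamma(t_j)\Big)=\exp\Big(-\int_{[0,\infty)}\E\,\psi\Big(\sum_{j=1}^p\theta_j\Lambda(t_j-s)\Big)\,\nu_\rho(\dd s)\Big).
\end{equation}
\end{theo}

No further condition is needed for the functional convergence.

\begin{theo}\label{th2}
Suppose that the conditions of Theorem \ref{th1} hold. Then $G_n$ converges weakly to $\Gamma$ in $\mathcal D([0,\infty))$ with Skorokhod's $M_1$ topology. If $\rho>0$ or $W$ is Gaussian, the convergence holds in $\mathcal C([0,\infty))$. In the remaining case $\Gamma$ is a L\'evy process with jumps, and the convergence holds neither in $\mathcal C([0,\infty))$ nor in the $J_1$ topology.
\end{theo}

If the number of users grows regularly, only stable limits occur. Domains of attraction are understood in the general sense, with arbitrary norming and centring.

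\begin{theo}\label{th3}
Suppose that $\xi$ is not constant and that $c_{n+1}/c_n\to1$. There exist $b_n,\mu_n$ for which (i) holds if and only if $(g_n)$ is regularly varying and $\kappa\xi$ is in the domain of attraction of a stable law. If $\beta\in(0,2]$ is the index of this law, then $\Gamma$ is $\beta$-stable. Up to a linear drift, which is absent when $W$ is strictly stable, $\Gamma$ is self-similar with exponent
\[
\delta=\rho+\frac{1-\rho}\beta .
\]
The ``if'' part does not require $c_{n+1}/c_n\to1$.
\end{theo}

\noindent{\bf Remark:} Under the hypotheses of \cite{DG}, the local limit theorem gives $g_n\sim Cn^{1-1/\alpha}$. With $\mu_n=0$ and $b_n=c_n^{1/\beta}n^\delta$ we get $a_n\sim C'k_n^{1/\beta}$, so (ii) holds and we recover Theorem 1.2 of \cite{DG}. For $W$ symmetric stable and $0<\rho<1$, the process (\ref{limit}) is the Mittag-Leffler fractional stable motion of \cite{OS}.

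\noindent{\bf Remark:} Consider a random walk on $\Z^d$. By Esseen's concentration inequality \cite{Es}, $u_k=O(k^{-1/2})$ unless the walk never moves, and $u_k=O(1/k)$ unless all its steps lie on one line through the origin. The first bound gives $\rho\leq1/2$. Thus the range of $(\beta,\delta)$ found in \cite{DG}, completed by $\delta=1/\beta$, is the whole range for non-trivial walks on $\Z^d$. The second bound shows that $g_{2n}-g_n$ is bounded, so $(g_n)$ is slowly varying. Hence \emph{for walks on $\Z^d$ that are not confined to a line through the origin, the theorems put no condition on the walk or on the number of users}. In particular the convergence in \cite{CGP} holds in the $M_1$ topology.

For a recurrent walk, Theorem \ref{th3} forces the scenery into a domain of attraction. For a symmetric walk on $\Z$ with $0<\rho\leq1/2$, a theorem of Kesten \cite{Ke} does the same for the steps. Neither conclusion is true in general.

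\begin{theo}\label{th4}
\begin{itemize}
\item[(a)] For every $\rho\in(0,1/2)$ there is a centred random walk on $\Z$ whose steps belong to no domain of attraction and for which $(g_n)$ is regularly varying with index $\rho$.
\item[(b)] Let $S$ be the simple random walk on $\Z^3$. There are $\beta\in(0,2)$ and a symmetric scenery, belonging to no domain of attraction, such that $(n^{-1/\beta}Z_{nt})_{t\geq0}$ converges in the $M_1$ topology to a non-degenerate symmetric $\beta$-stable L\'evy motion.
\end{itemize}
\end{theo}

\noindent{\bf Remark:} We leave two points open. If $c_n$ is bounded and $\rho>0$, limits of another kind appear \cite{KS}, and we do not characterise convergence in that regime. Also, the theorems cover $\rho\in(1/2,1)$, but we do not know whether a chain satisfying (H) can have such an index.

\section{The random rewards schema\\ Convergence and tightness}
\subsection{Preliminaries: local times and range}
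For an integer $m\geq1$, let $R_m$ be the number of sites visited by $S_0,\dots,S_{m-1}$. Let $r_m=\E R_m$ and $V_m=\sum_xN_m(x)^2$. Write $N^0_t=N_t(S_0)$ and $q_k=\P(T>k)$. For $0<z<1$ set
\[
U(z)=\sum_{k\geq0}u_kz^k,\qquad f(z)=\E z^T=1-\frac1{U(z)},\qquad Q(z)=\sum_{k\geq0}q_kz^k=\frac1{(1-z)U(z)} .
\]
The first lemma rests on the first and last visit decompositions of Dvoretzky and Erd\H{o}s \cite{DE}. A continuous version of (\ref{first}) is used in \cite{OS}.

\begin{lem}\label{lwalk}
For any function $F$ of a path on $[0,m]$ with $F(0)=0$,
\begin{equation}\label{first}
\E\sum_xF\big((N_t(x))_{t\leq m}\big)=\sum_{k<m}q_k\,\E F\big((N^0_{(t-k)^+})_{t\leq m}\big).
\end{equation}
In particular the left-hand side does not depend on the initial distribution. For all integers $j,m,p\geq1$,
\begin{gather}
m\leq g_mr_m\leq2m,\qquad r_{jm}\leq jr_m,\qquad g_{jm}\leq2jg_m,\label{gr}\\
\E(N_m^0)^p\leq p!\,g_m^p,\quad\E\sum_xN_m(x)^p\leq p!\,mg_m^{p-1},\quad\|R_m\|_2\leq2r_m,\quad\|V_m\|_2\leq3mg_m.\label{mom}
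\end{gather}
\end{lem}
\begin{proof}
Counting each site at its last visit before time $m$ gives $r_m=\sum_{k<m}q_k$. So $S_k$ is a new site with probability $r_{k+1}-r_k=q_k$. The Markov property at first visits, together with (H), gives (\ref{first}).

Since $U(z)Q(z)=(1-z)^{-1}$, we have $\sum_{j+k<m}u_jq_k=m$, whence $m\leq g_mr_m\leq2m$. As $(q_k)$ is non-increasing, $r_{jm}\leq jr_m$. Also $g_{jm}\leq2jm/r_m\leq2jg_m$.

For the first two bounds in (\ref{mom}), expand the $p$-th power, order the $p$ visit times and use the Markov property. Next,
\[
R_m^2\leq2\sum_{k<m}\one_{\{S_k\text{ is new}\}}\,\#\{S_k,\dots,S_{k+m-1}\},
\]
so $\E R_m^2\leq2r_m^2$. Finally, $V_m\leq2\sum_{k<m}\#\{k\leq l<k+m:S_l=S_k\}$, and each term has the law of $N^0_m$. Minkowski's inequality gives $\|V_m\|_2\leq2\sqrt2\,mg_m$.
\end{proof}

The second assertion of the next lemma is the theorem of Darling and Kac \cite{DK}, in the form given by Bingham \cite{Bi}.

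\begin{lem}\label{lrv}
Suppose that $(g_n)$ is regularly varying with index $\rho\in[0,1]$. Then the measures $\nu^{(n)}=\frac{g_n}n\sum_kq_k\delta_{k/n}$ converge vaguely on $[0,\infty)$ to $\nu_\rho$. Moreover, the finite-dimensional distributions of $(N^0_{nt}/g_n)_{t>0}$ converge to those of $\kappa\Lambda$.
\end{lem}
\begin{proof}
By Karamata's theorem \cite[XIII.5]{Fe}, $U(e^{-s/n})\sim\rho!\,s^{-\rho}g_n$. Hence $\frac{g_n}nQ(e^{-s/n})\to s^{\rho-1}/\rho!$, which is the Laplace transform of $\nu_\rho$.

In the transient case $N^0_{nt}/g_n\to\kappa$ almost surely. In the recurrent case, the successive return times $T_1<T_2<\cdots$ have i.i.d.\ increments, and
\[
\E\exp\big(-sT_{[yg_n]}/n\big)=\big(1-1/U(e^{-s/n})\big)^{[yg_n]}\longrightarrow\exp(-ys^\rho/\rho!).
\]
So $(T_{[yg_n]}/n)_y$ converges to $\sigma$ in finite-dimensional distributions, and we pass to the inverse processes.
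\end{proof}

\subsection{Preliminaries: weighted sums of the scenery}
Set
\[
\eta_n=\frac{\xi-\mu_n}{a_n},\qquad\psi_n(\theta)=k_n\big(1-\E e^{\ii\theta\eta_n}\big),
\]
and let $\eta_{n,j}$ and $\eta^{(i)}_{n,x}$ be the corresponding copies of $\eta_n$. Note that $\Re\psi_n\geq0$. Since $\sum_xN_t(x)=t$,
\begin{equation}\label{Gsum}
G_n(t)=\sum_{i\leq c_n}\sum_x\frac{N^{(i)}_{nt}(x)}{g_n}\,\eta^{(i)}_{n,x}.
\end{equation}
We use the following classical criterion \cite[XVII.1]{Fe}. The sums $\sum_{j\leq k_n}\eta_{n,j}$ converge in law if and only if $\psi_n$ converges pointwise to a continuous function $\psi_\infty$. In that case the limit law has characteristic function $e^{-\psi_\infty}$, and $\psi_n\to\psi_\infty$ locally uniformly. We shall work under the weaker condition
\[
\text{the sequence }\sum_{j\leq k_n}\eta_{n,j}\text{ is tight.}\tag{B}
\]

\begin{lem}\label{lB}
Under (B), the sequence $(\psi_n)$ is relatively compact for locally uniform convergence. There are constants $C$ and $C_\eps$ such that, for all $n$, $\theta$ and $\eps\in(0,1]$,
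\begin{gather}
k_n\E[\eta_n^2\wedge1]\leq C,\qquad k_n\big|\E[\eta_n;|\eta_n|\leq\eps]\big|\leq C_\eps,\qquad\lim_{K\to\infty}\sup_nk_n\P(|\eta_n|>K)=0,\label{trunc}\\
|\psi_n(\theta)|\leq\eps+C_\eps\theta^2.\label{psib}
\end{gather}
\end{lem}
\begin{proof}
Relative compactness follows from the criterion, applied along subsequences. The standard inequalities
\[
k_n\P(|\eta_n|>K)\leq K\int_0^{2/K}\Re\psi_n(\theta)\,\dd\theta,\qquad k_n\E[\eta_n^2;|\eta_n|\leq1]\leq3\Re\psi_n(1)
\]
give the first and third parts of (\ref{trunc}). The second part follows from $k_n|\E\sin\eta_n|=|\Im\psi_n(1)|$ and $|\sin y-y\one_{\{|y|\leq\eps\}}|\leq C_\eps(y^2\wedge1)$. Taylor's formula and (\ref{trunc}) give $|\psi_n(\theta)|\leq C(1+\theta^2)$. Together with equicontinuity at $0$, this proves (\ref{psib}).
\end{proof}

\begin{lem}\label{lweights}
If $(G_n(1))$ is tight, or if $(W_n)$ is tight, then (B) holds.
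\end{lem}
\begin{proof}
Both variables have the form $\Sigma_n=\sum_jw_{n,j}\eta_{n,j}$. The weights are non-negative, independent of the $\eta_{n,j}$, and satisfy
\[
\E\sum_j\big(\one_{\{w_{n,j}>0\}}+w_{n,j}^2\big)\leq C_0k_n,\qquad\frac1{k_n}\sum_jw_{n,j}\to1\ \text{ in probability}.
\]
For $G_n(1)$ this follows from (\ref{Gsum}), (\ref{gr}) and (\ref{mom}). We first observe that (B) implies the tightness of $\Sigma_n$, because by (\ref{psib})
\[
|1-\E e^{\ii\theta\Sigma_n}|\leq k_n^{-1}\,\E\sum_j|\psi_n(\theta w_{n,j})|\leq C_0(\eps+C_\eps\theta^2).
\]

Now suppose that $\Sigma_n$ is tight, and put $\eps=1/(48C_0)$. For large $n$, with probability at least $1/2$, we have both $\sum_jw_{n,j}\geq k_n/2$ and $\sum_j(\one_{\{w_{n,j}>0\}}+w_{n,j}^2)\leq3C_0k_n$. On this event the weights that are at least $\eps$ add up to at least $k_n/4$. By the Cauchy--Schwarz inequality, there are at least $\eps k_n$ of them.

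Let $\tilde\eta_{n,j}$ be the difference between $\eta_{n,j}$ and an independent copy. Then $\tilde\Sigma_n=\sum_jw_{n,j}\tilde\eta_{n,j}$ is tight. The contraction principle \cite[Theorem 4.4]{LT} says that $\P(|\sum\alpha_jX_j|>y)\leq2\P(|\sum X_j|>y)$ for independent symmetric $X_j$ and $|\alpha_j|\leq1$. Applied conditionally on the weights, it gives
\[
\P\Big(\eps\Big|\sum_{j\leq\lceil\eps k_n\rceil}\tilde\eta_{n,j}\Big|>y\Big)\leq4\P(|\tilde\Sigma_n|>y).
\]
Adding $\lceil1/\eps\rceil$ such blocks and contracting again, we see that $\sum_{j\leq k_n}\tilde\eta_{n,j}$ is tight. By the symmetrisation inequality, $\sum_{j\leq k_n}\eta_{n,j}-d_n$ is tight, where $d_n$ is a median of the sum.

Thus (B) holds for the variables $\eta_{n,j}-d_n/[k_n]$. By the first observation, $\Sigma_n-d_n[k_n]^{-1}\sum_jw_{n,j}$ is tight. So $(d_n)$ is bounded, and (B) follows.
\end{proof}

\subsection{Convergence of the finite-dimensional distributions}
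Fix real numbers $\theta_1,\dots,\theta_p$ and an integer $t_*\geq1$. For $t_1,\dots,t_p\in[0,t_*]$, put
\[
\ell_n(x)=\frac1{g_n}\sum_{j=1}^p\theta_jN_{nt_j}(x),\qquad Y_n=\frac{g_n}n\sum_x\psi_n(\ell_n(x)).
\]
The first proposition makes no regular variation hypothesis beyond (A), so it can also be used for the converse.

\begin{pr}\label{pchar}
Assume (B). Then $\|Y_n\|_2\leq Ct_*^2$, where $C$ does not depend on $n$, $t_*$ or the $t_j$. Moreover, uniformly in $t_1,\dots,t_p\in[0,t_*]$,
\[
\E\exp\Big(\ii\sum_{j=1}^p\theta_jG_n(t_j)\Big)=\exp(-\E Y_n)+o(1).
\]
\end{pr}
\begin{proof}
Let $m=nt_*$. By (\ref{psib}),
\begin{equation}\label{site}
|\psi_n(\ell_n(x))|\leq C\big(\one_{\{N_m(x)>0\}}+g_n^{-2}N_m(x)^2\big).
\end{equation}
The bound on $\|Y_n\|_2$ now follows from (\ref{gr}) and (\ref{mom}).

Conditionally on the walks, the characteristic function is $\prod_{i,x}(1-z_{i,x})$, where $z_{i,x}=\psi_n(\ell^{(i)}_n(x))/k_n$. We have $|1-z_{i,x}|\leq1$, $\Re z_{i,x}\geq0$ and
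\[
\sum_{i,x}z_{i,x}=\bar Y_n:=\frac1{c_n}\sum_{i\leq c_n}Y_n^{(i)} .
\]
So the product differs from $e^{-\bar Y_n}$ by at most $\sum|z_{i,x}|^2$. By (\ref{site}), (\ref{gr}) and (\ref{mom}), this sum has expectation $O(1/k_n)$. Since $z\mapsto e^{-z}$ is $1$-Lipschitz on $\{\Re z\geq0\}$, it remains to show that $\E|\bar Y_n-\E Y_n|\to0$. If $c_n\to\infty$, this follows from the bound on $\|Y_n\|_2$.

Suppose instead that $(g_n)$ is slowly varying. It is enough to prove that $\E|Y_n-\E Y_n|\to0$. (For related laws of large numbers see \cite{CGP,CCMP}.) Cut $[0,m)$ into $L$ consecutive blocks of integer lengths $m_l\sim m/L$. Define $Y_{n,l}$ like $Y_n$, but counting only the time spent during block $l$. Let $D_n$ be the number of sites visited in more than one block. Lemma \ref{lrv} gives $r_n\sim n/g_n$, so
\[
\E D_n\leq\sum_lr_{m_l}-r_m=o(n/g_n).
\]
Only these sites contribute to $Y_n-\sum_lY_{n,l}$. By (\ref{site}), which also holds for each block, and by the Cauchy--Schwarz inequality,
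\[
\E\Big|Y_n-\sum_lY_{n,l}\Big|\leq C(L+1)\frac{g_n}n\Big(\E D_n+(\E D_n)^{1/2}\Big(g_n^{-4}\,\E\sum_xN_m(x)^4\Big)^{1/2}\Big)\longrightarrow0 .
\]
By Lemma \ref{lwalk}, the conditional expectation of $Y_{n,l}$ given the walk up to the start of block $l$ is a constant. Hence the variables $Y_{n,l}-\E Y_{n,l}$ are orthogonal. Since $g_{m_l}\sim g_n$, (\ref{gr}) and (\ref{mom}) give $\limsup_n\|Y_{n,l}\|_2\leq Ct_*/L$. Therefore $\limsup_n\E|Y_n-\E Y_n|\leq Ct_*L^{-1/2}$, and $L$ is arbitrary.
\end{proof}

\begin{pr}\label{pfdd}
Assume (B), and suppose that $(g_n)$ is regularly varying with index $\rho\in[0,1]$. Then the finite-dimensional distributions of $G_n$ converge if and only if $W_n$ converges in law. In that case (\ref{limit}) holds, and $\Gamma$ is deterministic if and only if $W$ is constant.
\end{pr}
\begin{proof}
Consider a subsequence along which $\psi_n\to\psi_\infty$, and put $\psi(\theta)=\E\psi_\infty(\kappa\theta)$. By (\ref{psib}) and dominated convergence,
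\[
k_n(1-\E e^{\ii\theta\kappa\eta_n})=\E\psi_n(\kappa\theta)\to\psi(\theta).
\]
So, along the subsequence, $W_n$ converges to the law with characteristic function $e^{-\psi}$.

We may assume that all $t_j>0$. By (\ref{first}),
\[
\E Y_n=\int\phi_n(s)\,\nu^{(n)}(\dd s),\qquad\phi_n(s)=\E\,\psi_n\Big(g_n^{-1}\sum_j\theta_jN^0_{n(t_j-s)^+}\Big).
\]
The functions $\phi_n$ are uniformly bounded and vanish for $s\geq t_*$. Let $s_n\to s\notin\{t_1,\dots,t_p\}$. By Lemma \ref{lrv}, the monotonicity of $N^0$ and the continuity of $\Lambda$ on $(0,\infty)$, the vector $(N^0_{n(t_j-s_n)^+}/g_n)_j$ converges in law to $(\kappa\Lambda(t_j-s))_j$. It is bounded in $L^4$. Hence
\[
\phi_n(s_n)\to\E\,\psi\Big(\sum_j\theta_j\Lambda(t_j-s)\Big).
\]
Since $\nu^{(n)}\to\nu_\rho$ and $\nu_\rho(\{t_1,\dots,t_p\})=0$, the extended continuous mapping theorem shows that $\E Y_n$ converges to the integral in (\ref{limit}). This integral is continuous in $(\theta_j)$. By Proposition \ref{pchar} and L\'evy's theorem, the finite-dimensional distributions of $G_n$ converge along the subsequence to those given by (\ref{limit}).

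It remains to see that the law (\ref{limit}) determines $\psi$. It determines the continuous function $\Psi_t(\theta)=\int\E\psi(\theta\Lambda(t-s))\,\nu_\rho(\dd s)$ for each $t$. If $\mathbf e$ is an independent standard exponential variable, then
\begin{equation}\label{laplace}
\int_0^\infty e^{-t}\Psi_t(\theta)\,\dd t=\frac1{\rho!}\,\E\psi\big(\theta\Lambda(\mathbf e)\big).
\end{equation}
In the transient case the right-hand side is $\psi(\theta)$. In the recurrent case $\P(\Lambda(\mathbf e)>y)=\E e^{-\sigma(y)}=e^{-y/\rho!}$, so (\ref{laplace}) gives the Laplace transforms of $\psi(\cdot)$ and $\psi(-\cdot)$ on $(0,\infty)$. In both cases $\psi$ is determined.

By Lemma \ref{lB}, each of the two convergences in the statement is therefore equivalent to the fact that $\psi$ is the same for all subsequences. Finally, taking real parts in (\ref{laplace}) shows that $\Gamma$ is deterministic if and only if $\Re\psi\equiv0$.
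\end{proof}

\subsection{Tightness}
As in \cite{DG}, we truncate the scenery. The small rewards are controlled by the argument of Newman and Wright \cite{NW} for associated variables. Association is also the tool used for tightness in \cite{Bo} and, for the $M_1$ topology, in \cite{LR}.

\begin{pr}\label{ptight}
Assume (B), and let $t_*\geq1$ be an integer.
\begin{itemize}
\item[(a)] For every $y>0$,
$\displaystyle\lim_{h\to0}\limsup_n\sup_{s\leq t_*}\P\Big(\sup_{s\leq t\leq s+h}|G_n(t)-G_n(s)|>y\Big)=0$.
\item[(b)] The sequence $(G_n)$ is tight in $\mathcal D([0,t_*])$ with the $M_1$ topology.
\item[(c)] It is tight in $\mathcal C([0,t_*])$ if $(g_n)$ is regularly varying with positive index, or if $k_n\P(|\eta_n|>\eps)\to0$ for every $\eps>0$.
\end{itemize}
\end{pr}
\begin{proof}
Let $0<\eps\leq1\leq K$ and $d_n=\E[\eta_n;|\eta_n|\leq\eps]$. Write $\eta_n=\bar\eta_n+d_n+\eta_n^+-\eta_n^-+\eta_n^\infty$, where
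\[
\bar\eta_n=\eta_n\one_{\{|\eta_n|\leq\eps\}}-d_n,\qquad\eta_n^\pm=|\eta_n|\one_{\{\eps<\pm\eta_n\leq K\}},\qquad\eta_n^\infty=\eta_n\one_{\{|\eta_n|>K\}}.
\]
By (\ref{Gsum}), this gives a decomposition
\[
G_n(t)=\bar G_n(t)+k_nd_nt+G_n^+(t)-G_n^-(t)+G_n^\infty(t).
\]
Below, $C'$ may depend on $\eps$ and $K$, while $C$ may not. By (\ref{trunc}), $|k_nd_n|\leq C'$. By (\ref{gr}),
\begin{equation}\label{E1}
\P\big(G_n^\infty\not\equiv0\text{ on }[0,t_*+1]\big)\leq2(t_*+1)\,k_n\P(|\eta_n|>K).
\end{equation}
Let $I=[s,s+h]$, with $h\leq1/2$ and $n\geq2/h$. Let $w_{i,x}$ be the increment over $I$ of $t\mapsto N^{(i)}_{nt}(x)/g_n$. The interval $nI$ is covered by $m=[2nh]\leq n$ consecutive unit steps. So (\ref{mom}) gives
\begin{equation}\label{w}
\begin{gathered}
\sum w_{i,x}=k_nh,\qquad\E\sum w_{i,x}^2\leq Ck_nh\,\frac{g_m}{g_n},\\
\Big\|\sum w_{i,x}^2\Big\|_2\leq Ck_nh,\qquad\E\sum w_{i,x}^4\leq Ck_nh .
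\end{gathered}
\end{equation}

\emph{Small rewards.} Condition on the walks. Let $0=\Sigma_0,\dots,\Sigma_l$ be the values of the piecewise linear function $\bar G_n-\bar G_n(s)$ at $s$, at the multiples of $1/n$ in $I$, and at $s+h$. Let $A_j=\{\max_{j'\leq j}\Sigma_{j'}\geq y\}$.

Each $\Sigma_{j+1}-\Sigma_j$ is a combination, with non-negative coefficients, of the independent centred variables $\bar\eta^{(i)}_{n,x}$. The indicator $\one_{A_j}$ is non-decreasing in each of these variables. Hence $\E[(\Sigma_{j+1}-\Sigma_j)\one_{A_j}]\geq0$. By considering the first passage above $y$, we see that
\[
y\one_{A_l}\leq\Sigma_l\one_{A_l}-\sum_{j<l}(\Sigma_{j+1}-\Sigma_j)\one_{A_j}.
\]
Thus $y\P(A_l)\leq\E[\Sigma_l\one_{A_l}]$, and H\"older's inequality gives $\P(A_l)\leq y^{-4}\E\Sigma_l^4$. The same holds for $-\bar G_n$.

We now remove the conditioning. Since $\E\bar\eta_n^2\leq C/k_n$ and $|\bar\eta_n|\leq2\eps$, (\ref{w}) yields
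\begin{equation}\label{E2}
\begin{split}
\P\Big(\sup_{t\in I}|\bar G_n(t)-\bar G_n(s)|\geq y\Big)&\leq\frac2{y^4}\Big(3(\E\bar\eta_n^2)^2\,\E\Big(\sum w_{i,x}^2\Big)^2+\E\bar\eta_n^4\;\E\sum w_{i,x}^4\Big)\\
&\leq Cy^{-4}(h^2+\eps^2h).
\end{split}
\end{equation}

\emph{Large rewards.} The processes $G_n^\pm$ are non-decreasing. Let $\Delta^\pm$ be their increments over $I$. The first two moments of $\eta_n^\pm$ are at most $C'/k_n$, and $\eta_n^+\eta_n^-=0$. So (\ref{w}) gives
\begin{equation}\label{E3}
\E\Delta^\pm\leq C'h,\qquad\E[\Delta^+\Delta^-]\leq C'h^2,\qquad\E(\Delta^\pm)^2\leq C'\Big(h^2+h\,\frac{g_m}{g_n}\Big).
\end{equation}

\emph{Conclusion.} Estimates (\ref{E1})--(\ref{E3}) and (\ref{trunc}) give (a), on letting $h\to0$ and then $K\to\infty$. With $h=1/2$ they show that $\sup_{[0,t_*]}|G_n|$ is tight.

For a function $\varphi$, let $\omega(\varphi,h)$ be the supremum of the distance from $\varphi(t_2)$ to the segment with endpoints $\varphi(t_1)$ and $\varphi(t_3)$, over $0\leq t_1\leq t_2\leq t_3\leq(t_1+h)\wedge t_*$. By \cite[Theorem 12.12.3]{Wh}, $M_1$-tightness follows from three properties: tightness of the supremum, negligible oscillations near $0$ and $t_*$, and $\lim_{h\to0}\limsup_n\P(\omega(G_n,h)>y)=0$. Only the last one is left to prove.

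For three times in $I$, the distance above is at most $\min(\Delta^+,\Delta^-)$ when $\varphi=G_n^+-G_n^-$. Adding a function to $\varphi$ increases it by at most the oscillation of that function on $I$. Cover $[0,t_*]$ by the $O(t_*/h)$ intervals of length $h$ that start at the multiples of $h/2$. When $C'h<y$, we obtain
\[
\limsup_n\P\big(\omega(G_n,h/2)>4y\big)\leq Ct_*\Big(\sup_nk_n\P(|\eta_n|>K)+\frac{h+\eps^2}{y^4}+\frac{C'h}{y^2}\Big).
\]
Let $h\to0$, and then $\eps\to0$ and $K\to\infty$. This proves (b).

For (c), apply the same covering to the usual modulus of continuity. It suffices to check that $h^{-1}\limsup_n\sup_s\P(\Delta^\pm>y)\to0$ as $h\to0$. In the first case this follows from the last bound in (\ref{E3}), since $g_m/g_n\to(2h)^\rho$. In the second case, $\E\Delta^\pm\leq hKk_n\P(|\eta_n|>\eps)\to0$.
\end{proof}

\section{Necessity of the conditions\\ Proof of Theorems \ref{th1} and \ref{th2}}
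\subsection{An exact identity}
The difficulty in the converse is that irregularities of the walk might be compensated by those of the scenery. The following identity separates them, because the factor on its right-hand side does not depend on $F$.

\begin{lem}\label{lid}
Let $0<z<1$. Let $\tau,\tau'$ be independent of each other and of $S$, with $\P(\tau\geq k)=\P(\tau'\geq k)=z^k$ for $k\geq0$. Put $N(x)=N_\tau(x)$ and $N'(x)=N_{\tau+\tau'}(x)-N_\tau(x)$. For every bounded even function $F$ on $\Z$ with $F(0)=0$,
\[
\E\sum_xF\big(N(x)-N'(x)\big)=\Big(2-\frac{2\gamma(z)}{1+f(z)}\Big)\,\E\sum_xF(N(x)),\qquad\gamma(z)=\frac{z(1-z)U'(z)}{U(z)} .
\]
\end{lem}
\begin{proof}
Write $f=f(z)$ and $\gamma=\gamma(z)$. Let $J,J'$ be independent with $\P(J=a)=\P(J'=a)=(1-f)f^{a-1}$ for $a\geq1$.

A given time $k$ belongs to $[0,\tau)$ with probability $z^{k+1}$. Consider a visit to a site during $[0,\tau)$. By lack of memory, the next visit to this site belongs to $[0,\tau)$ with probability $\E z^T=f$. It belongs to $[\tau,\tau+\tau')$ with probability
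\[
\E\Big[\sum_{j=0}^{T-1}(1-z)z^jz^{T-j};\,T<\infty\Big]=(1-z)zf'(z)=\gamma(1-f).
\]
After a visit during $[\tau,\tau+\tau')$, the next one belongs to the same interval with probability $f$. Put $A=zQ(z)$. By (\ref{first}), for $a,b\geq1$,
\begin{align*}
\E\,\#\{x:N(x)=a\}&=\E\,\#\{x:N'(x)=a\}=A\,\P(J=a),\\
\E\,\#\{x:N(x)=a,\ N'(x)=b\}&=A\gamma\,\P(J=a)\P(J'=b).
\end{align*}
Now $F(N-N')=F(N)+F(N')$ unless both $N$ and $N'$ are positive. Therefore
\[
\E\sum_xF\big(N(x)-N'(x)\big)=2A\,\E F(J)+A\gamma\big(\E F(J-J')-2\E F(J)\big).
\]
Finally, $\P(|J-J'|=a)=\frac{2f}{1+f}\P(J=a)$ for $a\geq1$. Hence $\E F(J-J')-2\E F(J)=-\frac2{1+f}\E F(J)$, and the identity follows.
\end{proof}

\subsection{Regular variation of the Green function}
\begin{pr}\label{pnec}
If (i) holds, then (B) holds and $(g_n)$ is regularly varying with index in $[0,1]$.
\end{pr}
\begin{proof}
Condition (B) follows from Lemma \ref{lweights}. If $S$ is transient, $(g_n)$ converges and is slowly varying. So assume that $S$ is recurrent. For $t,t'\geq0$ define
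\begin{align*}
\chi_n(t,t';\theta,\theta')&=\frac{g_n}n\,\E\sum_x\Re\psi_n\Big(\frac{\theta N_{[nt]}(x)+\theta'\big(N_{[nt]+[nt']}(x)-N_{[nt]}(x)\big)}{g_n}\Big),\\
\chi(t,t';\theta,\theta')&=-\log\Big|\E\exp\big(\ii\theta\Gamma(t)+\ii\theta'(\Gamma(t+t')-\Gamma(t))\big)\Big| .
\end{align*}
By Proposition \ref{ptight}(a), the values of $G_n$ at $[nt]/n$ and $([nt]+[nt'])/n$ converge jointly in law to $(\Gamma(t),\Gamma(t+t'))$. Proposition \ref{pchar} then gives $\chi_n\to\chi$ pointwise, with $0\leq\chi_n\leq C(1+t+t')^2$. By dominated convergence,
\[
I_n(\theta,\theta'):=\iint e^{-t-t'}\chi_n\,\dd t\,\dd t'\longrightarrow I(\theta,\theta'):=\iint e^{-t-t'}\chi\,\dd t\,\dd t'<\infty .
\]
The process $\Gamma$ is not deterministic, and it is continuous in probability by Proposition \ref{ptight}(a). So we can fix $\theta$ with $I(\theta,0)>0$.

If $\mathbf e$ is standard exponential, then $\P([n\mathbf e]\geq k)=z_n^k$ with $z_n=e^{-1/n}$. Lemma \ref{lid}, applied to $F(a)=\Re\psi_n(\theta a/g_n)$, gives
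\[
2-\frac{2\gamma(z_n)}{1+f(z_n)}=\frac{I_n(\theta,-\theta)}{I_n(\theta,0)}\longrightarrow\frac{I(\theta,-\theta)}{I(\theta,0)} .
\]
By recurrence $f(z_n)\to1$. So $\gamma(z_n)$ converges to a finite limit $\rho\geq0$.

The functions $U$ and $U'$ are non-decreasing, and $(1-z)U(z)=1/Q(z)$ is non-increasing. Hence
\[
1\leq\frac{U(z_{n+1})}{U(z_n)}\leq\frac{1-z_n}{1-z_{n+1}}\to1 .
\]
Comparing $z\in[z_n,z_{n+1}]$ with the endpoints, we get $(1-z)U'(z)/U(z)\to\rho$ as $z\uparrow1$. Integrating this relation shows that $y\mapsto U(1-1/y)$ is regularly varying with index $\rho$. By Karamata's Tauberian theorem \cite[XIII.5]{Fe}, so is $(g_n)$. Since $g_n\leq n$, we have $\rho\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Either of (i) and (ii) implies both (B) and the regular variation of $(g_n)$, by Proposition \ref{pnec} and Lemma \ref{lweights} respectively. Proposition \ref{pfdd} then gives the equivalence and (\ref{limit}).

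The process $G_n([ns]/n+\cdot)-G_n([ns]/n)$ is the schema of a walk with another initial distribution. By (\ref{first}) and Proposition \ref{pchar}, it has the same limit as $G_n$. Proposition \ref{ptight}(a) allows us to replace $[ns]/n$ by $s$. So $\Gamma$ has stationary increments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The process $\Gamma$ is continuous in probability. So Proposition \ref{ptight}(b) and the convergence of the finite-dimensional distributions give $M_1$-convergence on each $[0,t_*]$, and hence on $[0,\infty)$ \cite[Section 12.9]{Wh}.

If $W$ is Gaussian, the classical criterion for normal convergence gives $k_n\P(|\kappa\eta_n|>\eps)\to0$ for all $\eps>0$. Since $\kappa$ is bounded away from $0$, the same holds for $\eta_n$. Thus Proposition \ref{ptight}(c) applies whenever $\rho>0$ or $W$ is Gaussian.

If $\rho=0$, then $\nu_0$ is Lebesgue measure and $\Lambda$ is constant on $(0,\infty)$. So (\ref{limit}) describes the L\'evy process with exponent $\E\psi(\theta\Lambda(1))$. Its L\'evy measure is non-zero when $W$ is not Gaussian. The paths of $G_n$ are continuous, and the continuous functions form a closed set for $J_1$. This proves the last assertion.
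\end{proof}

\section{Stable limits and examples\\ Proof of Theorems \ref{th3} and \ref{th4}}
\subsection{Domains of attraction}
\begin{lem}\label{lcent}
Let $\zeta_j$ be independent copies of a variable $\zeta$ with $\E\zeta^2=\infty$. If the sequence $a_n^{-1}\sum_{j\leq k_n}(\zeta_j-\mu_n)$ is tight, then $\mu_n\sqrt{k_n}/a_n\to0$.
\end{lem}
\begin{proof}
Put $y_n=\sqrt{k_n}/a_n$ and $X_n=y_n(\zeta-\mu_n)\one_{\{|\zeta-\mu_n|\leq a_n\}}$. By (\ref{trunc}), applied with $\zeta$ in place of $\xi$, the sequence $X_n$ is bounded in $L^2$ and $\E X_n\to0$. Moreover, $X_n=y_n(\zeta-\mu_n)$ with probability tending to $1$.

Take an independent copy $(\zeta',X_n')$. If $y_n$ stayed away from $0$ along a subsequence, then $(X_n-X_n')/y_n$ would be bounded in $L^2$ and would tend to $\zeta-\zeta'$ in probability. By Fatou's lemma, this contradicts $\E\zeta^2=\infty$. So $y_n\to0$, and $X_n+y_n\mu_n\to0$ in probability. In particular $y_n\mu_n$ is bounded. By uniform integrability we may take expectations, and we get $y_n\mu_n\to0$.
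\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Theorem \ref{th1}, we must decide when $a_n$ and $\mu_n$ can be chosen so that $W_n$ has a non-constant limit.

Suppose that $\E\xi^2<\infty$. Then $\kappa\xi$ is attracted to the normal law, and the choice $a_n=\sqrt{k_n}$, $\mu_n=\E\xi$ works. For any choice that works, (B) holds. By the central limit theorem, every subsequential limit of $\sum_{j\leq k_n}\eta_{n,j}$ is then Gaussian or constant, so $W$ is Gaussian.

Suppose that $\E\xi^2=\infty$, and let $W_n'=a_n^{-1}\sum_{j\leq k_n}(\kappa_j\xi_j-\mu_n)$. Then
\[
\E(W_n'-W_n)^2=\frac{\mu_n^2\,[k_n]}{a_n^2}\operatorname{Var}\kappa .
\]
This tends to $0$ if $W_n'$ is tight, by Lemma \ref{lcent} with $\zeta=\kappa\xi$. It also tends to $0$ if $W_n$ is tight, by Lemmas \ref{lweights} and \ref{lcent} with $\zeta=\xi$. So we may replace $W_n$ by $W_n'$.

If $\kappa\xi$ is in a domain of attraction, suitable $a_n$ and $\mu_n$ clearly exist. Conversely, suppose that $W_n'$ converges to a non-constant $W$. Since $g_{n+1}/g_n\to1$ and $c_{n+1}/c_n\to1$, we have $k_{n+1}/k_n\to1$. For an integer $k$, let $n(k)$ be the first $n$ with $k_n\geq k$. Then $k_{n(k)}\sim k$, and the criterion of Section 2.2 shows that $a_{n(k)}^{-1}\sum_{j\leq k}(\kappa_j\xi_j-\mu_{n(k)})$ converges to $W$ as $k\to\infty$. So $W$ is stable and $\kappa\xi$ is in its domain of attraction.

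Finally, let $W$ be $\beta$-stable. For $c>0$ we have $\psi(c\theta)=c^\beta\psi(\theta)+\ii d(c)\theta$, with $d(c)=0$ in the strictly stable case. The process $\Lambda$ is $\rho$-self-similar, and $\nu_\rho$ is homogeneous of degree $1-\rho$. Since $\E\Lambda(t)=t^\rho$ for $t>0$, we also have $\int\E\Lambda(t-s)\,\nu_\rho(\dd s)=t$. Substituting in (\ref{limit}) shows that $\Gamma$ is $\beta$-stable. It also shows that $(\Gamma(ct))_t$ has the law of $(c^\delta\Gamma(t)+d'(c)t)_t$, with $d'=0$ when $d=0$.
\end{proof}

\subsection{A walk outside every domain of attraction}
\begin{proof}[Proof of Theorem \ref{th4}(a)]
Let $\alpha=1/(1-\rho)\in(1,2)$ and $v(y)=\sin\log\log(y+e)$. For each $w>0$, $v(wy)-v(y)\to0$ as $y\to\infty$. Define the step $X$ by
\[
\P(X=\pm j)=(2\pm v(j))\,j^{-1-\alpha},\qquad j\geq j_0 .
\]
For $j_0$ large, the remaining mass can be placed on $\{-1,0,1\}$ so that $\E X=0$ and $\P(X=1)>0$. The tail $\P(|X|>y)$ is regularly varying with index $-\alpha$, but
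\[
\frac{\P(X>y)}{\P(|X|>y)}=\frac{2+v(y)}4+o(1)
\]
has no limit. So $X$ belongs to no domain of attraction.

Let $\phi$ be the characteristic function of $X$. Then $1-\phi(\theta)=\E[1-e^{\ii\theta X}+\ii\theta X]$ is a Riemann sum, and as $\theta\downarrow0$,
\[
1-\phi(\theta)=\theta^\alpha\big(A+\ii Bv(1/\theta)+o(1)\big),
\]
where $A=4\int_0^\infty(1-\cos w)w^{-1-\alpha}\dd w$ and $B=2\int_0^\infty(w-\sin w)w^{-1-\alpha}\dd w$. Moreover, $\Re(1-\phi(\theta))\geq c\theta^\alpha$ on $[0,\pi]$ for some $c>0$. The substitution $\theta=\lambda^{1/\alpha}w$ and dominated convergence give, as $\lambda\downarrow0$,
\[
U(1-\lambda)=\frac1\pi\Re\int_0^\pi\frac{\dd\theta}{\lambda+(1-\lambda)(1-\phi(\theta))}=\lambda^{-\rho}\Big(\Theta\big(v(\lambda^{-1/\alpha})\big)+o(1)\Big).
\]
Here $\Theta(u)=\frac1\pi\Re\int_0^\infty(1+w^\alpha(A+\ii Bu))^{-1}\dd w$ is continuous and positive on $[-1,1]$. So $\Theta\circ v$ is slowly varying, and Karamata's Tauberian theorem concludes the proof.
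\end{proof}

\subsection{A scenery outside every domain of attraction}
Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky \cite{JMRS} showed that a zero of the Mellin transform of one factor lets a product have a regularly varying tail although the other factor does not. We use their construction. What has to be proved is that the Mellin transform of $\kappa$ vanishes somewhere in the strip $0<\Re s<2$.

\begin{proof}[Proof of Theorem \ref{th4}(b)]
The return probability $z=0.3405\ldots$ of the simple random walk on $\Z^3$ lies in $(0.34,0.35)$ \cite{Wa}. The total number of visits $J=N_\infty(S_0)$ satisfies $\E J^s=(1-z)F(s)$, where $F(s)=\sum_{j\geq1}j^sz^{j-1}$ is an entire function.

Let $\lambda$ be Liouville's function, which is completely multiplicative and equal to $-1$ on the primes. Put $F_\lambda(s)=\sum_{j\geq1}\lambda(j)j^sz^{j-1}$. Then $F_\lambda(0)\geq1-z/(1-z)>0$. Since $\lambda(2)=\lambda(3)=\lambda(5)=-1$,
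\[
F_\lambda(2)\leq\frac{1+z}{(1-z)^3}-2(4z+9z^2+25z^4)<4.92-5.46<0 .
\]
So $F_\lambda$ has a zero in $(0,2)$.

The logarithms of the primes are linearly independent over $\mathbb Q$. By Kronecker's theorem there are real numbers $\omega_l$ such that $p^{\ii\omega_l}\to-1$ for every prime $p$. Then $F(\cdot+\ii\omega_l)\to F_\lambda$ locally uniformly. By Hurwitz's theorem, $F$ has a zero $\beta+\ii\omega$ with $0<\beta<2$. Since $F$ is positive on the real axis, $\omega\neq0$.

Choose $\eps>0$ with $\eps(\beta+|\omega|)<\beta$, and let $\xi$ be symmetric with
\[
\P(|\xi|>y)=\frac{1+\eps\cos(\omega\log y)}{1+\eps}\,y^{-\beta},\qquad y\geq1 .
\]
The right-hand side is decreasing, so this defines a law. Its tail is not regularly varying, and $\E|\xi|^\beta=\infty$. Hence $\xi$ belongs to no domain of attraction. On the other hand, $J$ has exponential tails, so
\[
(1+\eps)\,y^\beta\,\P(J|\xi|>y)=\E J^\beta+\eps\Re\big(y^{-\ii\omega}\,\E J^{\beta+\ii\omega}\big)+o(1)=\E J^\beta+o(1).
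\]
Thus $\kappa\xi=J\xi/\E J$ is in the normal domain of attraction of a symmetric $\beta$-stable law. Condition (ii) holds with $\rho=0$, $c_n=1$, $\mu_n=0$ and $b_n=n^{1/\beta}$. Theorems \ref{th1} and \ref{th2} give the result.
\end{proof}

\end{document}
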